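\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=33mm,vmargin=33mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cub}[2]{\left(\frac{#1}{#2}\right)_3}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}
\title{A short proof that central $L$-values of cubic twists are squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a cube-free product of primes $p\equiv 1 \bmod 3$. Rosu proved that the normalized central $L$-value of the elliptic curve $E_D: x^3+y^3=D$ is an integer square up to an even power of $3$. We give a short proof, which writes the square root as a cubic character sum of division values of one fixed theta function. The formula comes from Liouville's theorem, and its arithmetic properties from the reduction of torsion points. Neither Shimura reciprocity nor the transformation laws of modular forms are needed.
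\end{abstract}

\section{Introduction}

An old question asks which cube-free integers $D>2$ admit a solution of
\begin{equation}\label{cubes}
x^3+y^3=D,\qquad x,y\in\QQ .
\end{equation}
The projective closure of \eqref{cubes} is an elliptic curve $E_D$ without rational torsion, so there is a solution exactly when $E_D$ has positive rank. By Coates and Wiles \cite{CW}, this forces $L(E_D,1)=0$. We normalize the central value by putting
\[
S_D=\frac{L(E_D,1)}{c_{3D}\,\Omega_D},\qquad \Omega_D=\frac{\sqrt3\,\Gamma(1/3)^3}{6\pi D^{1/3}},
\]
where $D$ is prime to $3$ and $c_{3D}$ is the product of the Tamagawa numbers of $E_D$. According to the Birch and Swinnerton-Dyer (BSD) formula, a nonzero $S_D$ is the order of the Tate--Shafarevich group, and hence a square by Cassels \cite{C}.

Rodriguez-Villegas and Zagier \cite{RVZ2} found a square root formula for primes $D\equiv1\bmod 9$. Rosu \cite[Theorem 1.1]{Ro} proved that $S_D$ is an integer square up to an even power of $3$ for every product $D$ of primes $p\equiv 1\bmod 3$. Kezuka \cite{Ke} removed the power of $3$ by adding a $3$-adic estimate to Rosu's theorem. The result now also follows from the full BSD formula for CM curves of analytic rank $0$, which Burungale and Flach \cite{BF} deduce from the two-variable main conjecture of Iwasawa theory.

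The aim of this paper is a short and direct proof of Rosu's theorem, in the following form.

\begin{Thm}\label{main}
Let $D>1$ be a cube-free product of primes $p\equiv1\bmod 3$, with $\sigma$ distinct prime factors. Then $9^{\lfloor\sigma/2\rfloor}S_D$ is the square of an integer.
\end{Thm}

If $D\equiv4,7\bmod 9$, the sign of the functional equation is $-1$ and $S_D=0$. In the remaining case $D\equiv 1\bmod 9$, Theorem \ref{main} is a consequence of an explicit formula. Let $K=\QQ(\sqrt{-3})$, $\omega=\frac{-1+\sqrt{-3}}2$, $\OO=\ZZ[\omega]$ and $e(z)=e^{2\pi iz}$. Write $D=\prod p^{n_p}$, choose $\pi_p\equiv1\bmod 3$ in $\OO$ of norm $p$, and put
\[
N=\prod_{p\mid D}p,\qquad \varpi=\prod_{p\mid D}\pi_p,\qquad \delta=\prod_{p\mid D}\pi_p^{n_p},\qquad \chi=\cub{\cdot}{\delta}.
\]

\begin{Thm}\label{formula}
Let $D$ be as in Theorem \ref{main}, with $D\equiv1\bmod 9$. Define
\[
T_D=\frac{\delta^{1/3}}{\varpi}\sum_{k=0}^{N-1}\chi(k)\,e\!\left(-\frac{9\bar\tau k^2}{N}\right)\vartheta\!\left(\frac{3k}{\varpi}\right),
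\]
where:
\begin{itemize}
\item $\tau=\frac{b+\sqrt{-3}}{18}$, for an integer $b$ with $b\equiv9\bmod 18$ and $b\equiv-\sqrt{-3}\bmod\varpi^2$;
\item $\vartheta(w)$ is the series $\displaystyle\sum_{\alpha\in1+\sqrt{-3}\,\OO}(-1)^{|\alpha|^2}\exp\Big(-\frac{\pi}{3\sqrt3}\big(|\alpha|^2+2w\bar\alpha\big)\Big)$ divided by its value at $w=0$.
\end{itemize}
Then, for a suitable choice of the cube root $\delta^{1/3}$,
\[
S_D=\frac{T_D^2}{(-3)^{\sigma+2}},
\]
with $T_D\in3\ZZ$ if $\sigma$ is even and $T_D\in3\sqrt{-3}\,\ZZ$ if $\sigma$ is odd.
\end{Thm}

Up to sign, $T_D$ is the number that \cite[Theorem 1.2]{Ro} expresses as a trace from a ray class field. We neither use nor reprove the trace formulas of \cite{Ro}.

\medskip
Here is an outline of the proof. In Section \ref{sec:L} we choose a basis of $\OO$ adapted to the splitting $N=\varpi\bar\varpi$. In this basis $L(E_D,1)$ is a single value of a twisted binary theta series, so no sum over a class group appears. In Section \ref{sec:S} we insert an elliptic variable $w$ in this series. The resulting functions have one zero per period parallelogram, so they are all multiples of $\vartheta$. This one observation gives both $3^{\sigma+2}S_D=|T_D|^2$ and $\overline{T_D}=(-1)^\sigma T_D$. The integrality and the Galois invariance of $T_D$ are both read off from the elliptic function $\vartheta(\alpha w)/\vartheta(w)^{\Nm\alpha}$, which we study in Section \ref{sec:div}.

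The general plan of writing a central value through binary theta series and then factoring them is due to Rodriguez-Villegas \cite{RV} and to Rodriguez-Villegas and Zagier \cite{RVZ1}. Yang \cite{Y} recast it in terms of theta lifts, and Guo, Ye and Yin \cite{GYY} treat the congruent number curves by CM values of twisted theta series. Our Lemma \ref{fact} takes the place of the factorization formula of \cite{RVZ1}. As in \cite{Ro}, the sign $(-1)^\sigma$ comes from the cube of a Gauss sum. The quotient used in Section \ref{sec:div} is borrowed from the theory of elliptic units \cite[Ch.~II]{dS}, and the congruence drawn from it is of a kind that goes back to Eisenstein. Similar character sums of division values are studied by Asai \cite{A}. What we gain over \cite{Ro} is that adelic zeta integrals, ring class groups, the Weil representation and Shimura's reciprocity law all disappear from the argument.

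\section{Background}

We keep the notation of the introduction, with $\sqrt{-3}=i\sqrt3$, and we put
\[
\Lambda=\sqrt{-3}\,\OO,\qquad A=1+\Lambda,\qquad \Tr z=z+\bar z,\qquad \Nm z=|z|^2 .
\]
The set $A$ is stable under conjugation and under multiplication by $\omega$, and each ideal prime to $3$ has three generators in $A$. For $x\in K$ we have $\Tr(x\OO)\subset\ZZ$ if and only if $\sqrt{-3}\,x\in\OO$. We write $x\doteq y$ when $x=\zeta y$ for some $\zeta$ with $\zeta^3=1$.

\subsection{The $L$-function}
We use three classical facts about $E_D$, for $D$ a cube-free product of primes $p\equiv1\bmod 3$ (see \cite{St}, \cite{ZK}, or the recent account in \cite{Ke}).
\begin{itemize}
\item The $L$-function is
$L(E_D,s)=\sum_{\alpha\in1+3\OO}\cub{D}{\alpha}\bar\alpha\,|\alpha|^{-2s}$.
\item The root number is $-1$ if $D\equiv4,7\bmod9$, and $c_{3D}=3^{\sigma+1}$ if $D\equiv1\bmod9$.
\item For the Fermat curve, $L(E_1,1)=\Omega_1/3$.
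\end{itemize}
From now on $D>1$ and $D\equiv1\bmod 9$. The last two facts give
\begin{equation}\label{ratio}
3^{\sigma+2}S_D=D^{1/3}\,\frac{L(E_D,1)}{L(E_1,1)}.
\end{equation}

\subsection{The cubic character}
The facts quoted here are in \cite[Ch.~9]{IR}. We extend $\chi$ by zero to a function on $\OO/\varpi=\ZZ/N\ZZ$. It is an even primitive Dirichlet character, and $\chi(\omega)=\omega^{(D-1)/3}=1$. For $\alpha\equiv1\bmod3$, cubic reciprocity gives
\begin{equation}\label{recip}
\cub{\delta}{\alpha}=\chi(\alpha),\qquad \cub{D}{\alpha}=\chi(\alpha)\bar\chi(\bar\alpha).
\end{equation}
Let $G=\sum_{k\bmod N}\chi(k)e(k/N)$. Since $\chi$ is primitive, $\sum_k\chi(k)e(kn/N)=\bar\chi(n)G$ for all $n\in\ZZ$. The Gauss sums of $\cub{\cdot}{\pi_p}$ and of its square have cubes $-p\pi_p$ and $-p\bar\pi_p$. By the Chinese remainder theorem, $G^3$ is the product of the relevant cubes, that is,
\begin{equation}\label{gauss}
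G^3=(-1)^\sigma\varpi^3\,\bar\delta/\delta .
\end{equation}

\subsection{The CM point}
An integer $b$ as in Theorem \ref{formula} exists because $\OO/\varpi^2=\ZZ/N^2\ZZ$. Put
\[
\eta=3\sqrt{-3}\,\tau=\frac{-1+(b/3)\sqrt{-3}}2,\qquad \kappa=\tau-\bar\tau=\frac{\sqrt{-3}}9 .
\]
Then $\eta\in 1+3\OO$ and $\varpi^2\mid\eta$. Since $\eta+\bar\eta=-1$, the conjugate $\bar\eta$ is prime to $\varpi$. From $\varpi^2\mid\eta$ we get
\begin{equation}\label{trace}
\Tr(\tau x)\in\ZZ\qquad\text{for all }x\in3\varpi^{-2}\OO .
\end{equation}
We will combine this with the identity
\begin{equation}\label{square}
\tau|\lambda+w|^2=\tau|\lambda|^2+\kappa w\bar\lambda+\Tr(\tau\lambda\bar w)+\tau|w|^2\qquad(\lambda,w\in\CC).
\end{equation}

\section{$L(E_D,1)$ and binary theta series}\label{sec:L}

For $\rho\in\{1,\varpi,\varpi^2\}$ and a bounded function $f$ on $\OO$, define
\[
\Theta_\rho(f)=\sum_{\alpha\in A}f(\alpha)\,e\big(\tau|\alpha/\rho|^2\big),\qquad \Theta=\Theta_{\varpi^2}.
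\]
This section proves the following formulas.

\begin{Prop}\label{Ltheta}
We have $\Theta_\rho(1)=\bar\rho\,\Theta_1(1)\neq0$, and
\[
\frac{L(E_D,1)}{L(E_1,1)}\doteq\frac{G}{\varpi}\cdot\frac{\Theta(\bar\chi\circ\Nm)}{\Theta(1)} .
\]
\end{Prop}

\subsection{An Eisenstein series of weight $1$}
We recall Hecke's Fourier expansion \cite{H}. Let $\phi$ be a function on $(\ZZ/M\ZZ)^2$, and put $\hat\phi(m,k)=\sum_{n\bmod M}\phi(m,n)e(kn/M)$. Suppose that $\phi(0,n)=0$ and $\hat\phi(m,0)=0$ for all $m,n$. Then for $\operatorname{Im}z>0$, after analytic continuation in $s$,
\begin{equation}\label{hecke}
\sum_{m\neq 0,\ n}\frac{\phi(m,n)}{(mz+n)|mz+n|^{2s}}\bigg|_{s=0}=-\frac{2\pi i}{M}\sum_{km>0}\sgn(m)\,\hat\phi(m,k)\,e(kmz/M).
\end{equation}
Let $\EE_\chi(z)$ be the left side of \eqref{hecke} for $M=3N$ and
\[
\phi(m,n)=\bar\chi(m)\chi(n)\omega^{-n}\ \text{ if }m\equiv1\bmod3,\qquad \phi(m,n)=0\ \text{ otherwise}.
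\]
Let $\EE_1(z)$ be the same series with $\chi$ and $N$ replaced by $1$.

\begin{Lem}\label{eis}
We have
\[
\EE_\chi(z)=-\frac{2\pi i\,\chi(3)G}{3N}\sum_{\alpha\in A}\bar\chi(\Nm\alpha)\,e\Big(\frac{z\Nm\alpha}{3N}\Big).
\]
The same holds for $\EE_1$, with $\chi$, $G$ and $N$ replaced by $1$.
\end{Lem}

\begin{proof}
Replacing $n$ by $n+N$ shows that $\sum_{n\bmod 3N}\chi(n)e\big(\frac{(k-N)n}{3N}\big)$ vanishes unless $k\equiv N\equiv1\bmod3$. In that case it equals $3\bar\chi\big(\frac{k-N}3\big)G$. So $\hat\phi(m,k)$ is $3\chi(3)G\,\bar\chi(km)$ if $k\equiv m\equiv1\bmod3$, and is $0$ otherwise. Apply \eqref{hecke} and collect the terms with $km=l$, where $l>0$ and $l\equiv1\bmod3$. The signs $\sgn(m)$ add up to $\sum_{0<d\mid l}\big(\frac d3\big)$. This is the number of ideals of norm $l$, which is one third of the number of $\alpha\in A$ of norm $l$.
\end{proof}

\subsection{Formula for $L(E_D,1)$}

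\begin{proof}[Proof of Proposition \ref{Ltheta}]
The elements $\gamma_1=\eta/\rho$ and $\gamma_2=\sqrt{-3}\,\bar\rho$ of $\OO$ have ratio $z=3\tau/|\rho|^2$. They span a lattice of covolume $|\gamma_2|^2\operatorname{Im}z=\sqrt3/2$, so they form a basis of $\OO$. An element $\alpha=m\gamma_1+n\gamma_2=\gamma_2(mz+n)$ is congruent to $m+n\sqrt{-3}$ modulo $3$. It lies in $A$ exactly when $m\equiv1\bmod3$, and then $\omega^n\alpha\equiv1\bmod3$ because $\omega\equiv1-\sqrt{-3}\bmod 3$. The map $\alpha\mapsto\omega^n\alpha$ is three-to-one from $A$ onto $1+3\OO$. By \eqref{recip} and $\chi(\omega)=1$,
\begin{equation}\label{Lsum}
3L(E_D,s)=\sum_{m\equiv1\,(3),\ n}\chi(\alpha)\bar\chi(\bar\alpha)\,\omega^{-n}\,\frac{\bar\alpha}{|\alpha|^{2s}},
\end{equation}
and $3L(E_1,s)$ is the same sum without the characters. Hence, by Lemma \ref{eis},
\begin{equation}\label{L1}
3L(E_1,1)=\frac{\EE_1(z)}{\gamma_2}=-\frac{2\pi}{3\sqrt3}\cdot\frac{\Theta_\rho(1)}{\bar\rho},
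\end{equation}
which proves the first claim.

Now take $\rho=\varpi$. Then $\gamma_1$ and $\bar\gamma_2$ are divisible by $\varpi$, while $\gamma_2$ and $\bar\gamma_1$ are prime to $\varpi$. So $\chi(\alpha)\bar\chi(\bar\alpha)$ is $\bar\chi(m)\chi(n)$ times the fixed cube root of unity $\chi(\gamma_2)\bar\chi(\bar\gamma_1)$. By \eqref{Lsum} and Lemma \ref{eis},
\[
3L(E_D,1)\doteq\frac{\EE_\chi(3\tau/N)}{\sqrt{-3}\,\bar\varpi}\doteq-\frac{2\pi}{3\sqrt3}\cdot\frac{G}{N\bar\varpi}\,\Theta(\bar\chi\circ\Nm).
\]
Dividing by \eqref{L1} with $\rho=\varpi^2$ gives the second claim.
\end{proof}

\section{Formula for $S_D$}\label{sec:S}

In this section we prove Theorem \ref{formula}. For $k\in\OO$ put
\[
w_k=\frac{3k}{\varpi},\qquad u(k)=e(-\bar\tau|w_k|^2)\,\vartheta(w_k),\qquad X=\sum_{k=0}^{N-1}\chi(k)u(k),
\]
so that $T_D=\delta^{1/3}X/\varpi$.

\subsection{Factorization lemma}
The set $\varpi^{-2}A=1+\varpi^{-2}\Lambda$ and its subset $\varpi^{-1}A$ are finite unions of cosets of $\Lambda$. To each such coset $B$ we attach the entire function
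\[
\Phi_B(w)=\sum_{\lambda\in B}e\big(\tau|\lambda|^2+\kappa w\bar\lambda\big).
\]
As $b\equiv9\bmod18$, the series in Theorem \ref{formula} is $\Phi_A$. We have $\Phi_A(0)=\Theta_1(1)\neq0$, so $\vartheta=\Phi_A/\Phi_A(0)$ is well defined. The numbers $e(\tau|\alpha|^2)$ for $\alpha\in A$ are real, so the symmetries of $A$ give
\begin{equation}\label{sym}
\vartheta(\omega w)=\vartheta(w),\qquad \vartheta(\bar w)=\overline{\vartheta(w)} .
\end{equation}

\begin{Lem}\label{fact}
Let $B\subset\varpi^{-2}A$ be a coset of $\Lambda$. Then
\begin{equation}\label{quasi}
\Phi_B(w+\mu)=e\big(-\kappa w\bar\mu-\tau|\mu|^2-\Tr(\tau\bar\mu)\big)\,\Phi_B(w)\qquad(\mu\in\Lambda).
\end{equation}
The function $\vartheta$ has exactly one zero modulo $\Lambda$, counted with multiplicity, and
\[
\Phi_B(w)=\Phi_B(0)\,\vartheta(w).
\]
\end{Lem}

\begin{proof}
For $\lambda\in B$ we have $(\lambda-1)\bar\mu\in3\varpi^{-2}\OO$, so $\Tr(\tau\lambda\bar\mu)\equiv\Tr(\tau\bar\mu)\bmod\ZZ$ by \eqref{trace}. Replacing $\lambda$ by $\lambda+\mu$ in the series $\Phi_B(w)$ and expanding by \eqref{square} now gives \eqref{quasi}.

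Suppose that $\Phi_B$ is not identically zero. By \eqref{quasi}, translation by $\mu$ adds $-2\pi i\kappa\bar\mu$ to $\Phi_B'/\Phi_B$. Integrating around a parallelogram with sides $\mu_1=\sqrt{-3}$ and $\mu_2=\omega\sqrt{-3}$, we find that the number of zeros of $\Phi_B$ modulo $\Lambda$ is
\[
\kappa(\mu_1\bar\mu_2-\bar\mu_1\mu_2)=3\kappa(\bar\omega-\omega)=1 .
\]
This applies in particular to $\vartheta$. The multiplier in \eqref{quasi} does not depend on $B$. So $\Phi_B/\vartheta$ is an elliptic function with at most one simple pole, and is therefore constant.
\end{proof}

\subsection{$S_D$ as an absolute value}
We apply Lemma \ref{fact} twice, first on $\varpi^{-2}A$ and then on $\varpi^{-1}A$. Write $f^c(\alpha)=f(\bar\alpha)$. Since $A$ is stable under conjugation, $\Theta(f^c)=\Theta(f)$.

\begin{Lem}\label{first}
The number $u(k)$ depends only on $k\bmod\varpi$. For every function $f$ on $\OO/\varpi$,
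\[
X\,\Theta(f)\doteq G\,\Theta(f\bar\chi^c).
\]
\end{Lem}

\begin{proof}
Let $w=w_k$. Translation by $w$ permutes $\varpi^{-2}A$, and the function $f(\varpi^2\lambda)$ on this set is invariant under translation by $w$ and by $\Lambda$. By Lemma \ref{fact} and \eqref{square},
\begin{align*}
u(k)\,\Theta(f)&=\sum_{\lambda\in\varpi^{-2}A}f(\varpi^2\lambda)\,e\big(\tau|\lambda|^2+\kappa w\bar\lambda-\bar\tau|w|^2\big)\\
&=\sum_{\lambda\in\varpi^{-2}A}f(\varpi^2\lambda)\,e\big(\tau|\lambda+w|^2-\Tr(\tau(\lambda+w)\bar w)\big).
\end{align*}
Substitute $\lambda+w=\alpha/\varpi^2$ and conjugate inside the trace. This gives
\begin{equation}\label{twist}
u(k)\,\Theta(f)=\sum_{\alpha\in A}f(\alpha)\,\psi(k\bar\alpha)\,e\big(\tau|\alpha/\varpi^2|^2\big),\qquad
\psi(x)=e\Big(\Tr\Big(\frac{\bar\eta}{\bar\varpi^2}\cdot\frac{x}{\sqrt{-3}\,\varpi}\Big)\Big).
\end{equation}
The element $\bar\eta/\bar\varpi^2$ of $\OO$ is prime to $\varpi$, so $\psi$ is trivial on an ideal $x\OO\subset\OO$ exactly when $\varpi\mid x$. Thus $\psi$ is the character $n\mapsto e(an/N)$ of $\OO/\varpi=\ZZ/N\ZZ$, for some $a$ prime to $N$. Taking $f=1$ in \eqref{twist} proves the first claim, as $\Theta(1)\ne0$. For the second, multiply \eqref{twist} by $\chi(k)$, sum over $k$, and use $\sum_k\chi(k)\psi(k\bar\alpha)=\bar\chi(a)\,G\,\bar\chi(\bar\alpha)$.
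\end{proof}

\begin{Lem}\label{second}
We have $\Theta(\bar\chi)=\Theta(\bar\chi^c)\doteq\overline X\,\Theta(1)/\bar\varpi$.
\end{Lem}

\begin{proof}
The elements of $A$ are uniquely of the form $\alpha=\bar\varpi\alpha'+3k\varpi$, with $\alpha'\in A$ and $0\le k<N$. Then $\bar\chi(\bar\alpha)=\bar\chi(3\bar\varpi)\bar\chi(k)$. Also $|\alpha/\varpi^2|=|\alpha/N|=|\lambda+\bar w_k|$, where $\lambda=\alpha'/\varpi$. By \eqref{trace}, $\Tr(\tau\lambda w_k)\in\ZZ$. So \eqref{square}, Lemma \ref{fact} and \eqref{sym} give
\[
\sum_{\lambda\in\varpi^{-1}A}e\big(\tau|\lambda+\bar w_k|^2\big)=e(\tau|w_k|^2)\,\vartheta(\bar w_k)\,\Theta_\varpi(1)=\overline{u(k)}\,\Theta_\varpi(1).
\]
Multiply by $\bar\chi(k)$ and sum over $k$. By Proposition \ref{Ltheta}, $\Theta_\varpi(1)=\Theta(1)/\bar\varpi$, and the lemma follows.
\end{proof}

\begin{Prop}\label{abs}
For every choice of $\delta^{1/3}$ we have $3^{\sigma+2}S_D=|T_D|^2$.
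\end{Prop}

\begin{proof}
Note that $\bar\chi\circ\Nm=\bar\chi\bar\chi^c$. Proposition \ref{Ltheta}, Lemma \ref{first} with $f=\bar\chi$, and Lemma \ref{second} give in turn
\[
\frac{L(E_D,1)}{L(E_1,1)}\doteq\frac{G\,\Theta(\bar\chi\bar\chi^c)}{\varpi\,\Theta(1)}\doteq\frac{X\,\Theta(\bar\chi)}{\varpi\,\Theta(1)}\doteq\frac{X\overline X}{\varpi\bar\varpi}.
\]
The two ends are real, so they are equal. Now use \eqref{ratio} and $|\delta|^2=D$.
\end{proof}

\subsection{$S_D$ as a square}

\begin{Prop}\label{real}
For a suitable choice of $\delta^{1/3}$ we have $\overline{T_D}=(-1)^\sigma T_D$.
\end{Prop}

\begin{proof}
Lemma \ref{first} with $f=1$ and Lemma \ref{second} give $X\doteq G\overline X/\bar\varpi$. Cubing and using \eqref{gauss}, we get
\[
\overline{T_D}^{\,3}=\frac{\bar\delta\,\overline X^3}{\bar\varpi^3}=\frac{\bar\delta X^3}{G^3}=(-1)^\sigma\frac{\delta X^3}{\varpi^3}=(-1)^\sigma T_D^3 .
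\]
So $\overline{T_D}=(-1)^\sigma\zeta T_D$ with $\zeta^3=1$. Replacing $\delta^{1/3}$ by $\zeta^2\delta^{1/3}$ removes the factor $\zeta$.
\end{proof}

\subsection{Integrality and Galois invariance}
The next section shows that, for $k$ prime to $\varpi$, the number $3^{1/4}u(k)$ is an algebraic unit and $u(k)$ satisfies a Frobenius congruence (Proposition \ref{div}). We now deduce the last step from this.

\begin{Prop}\label{int}
For every choice of $\delta^{1/3}$ we have $T_D\in3\OO$.
\end{Prop}

\begin{proof}
By \eqref{sym} and $\chi(\omega)=1$, the term $\chi(k)u(k)$ is unchanged under $k\mapsto\omega k$. The orbits of this map on $(\OO/\varpi)^\times$ have three elements. By Proposition \ref{div}(i), the number $Y=\delta^{1/3}X$ is therefore $3^{3/4}\delta^{1/3}$ times an algebraic integer.

Let $\alpha\equiv1\bmod3$ have prime norm $\ell\nmid N$, and let $\PP$ be a prime of $\overline\QQ$ above $\alpha$. Note that $\ell\equiv1\bmod3$. Modulo $\PP$, Proposition \ref{div}(ii) and \eqref{recip} give
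\[
X^\ell\equiv\sum_k\chi(k)u(\alpha k)=\bar\chi(\alpha)X,\qquad (\delta^{1/3})^\ell\equiv\cub{\delta}{\alpha}\delta^{1/3}=\chi(\alpha)\,\delta^{1/3}.
\]
Hence $Y^\ell\equiv Y\bmod\PP$. Let $F/K$ be a finite Galois extension containing $Y$. By Chebotarev's theorem, each $g\in\Gal(F/K)$ is the Frobenius element of infinitely many primes of $F$ that lie above such elements $\alpha$. All of these primes divide $g(Y)-Y$, so $g(Y)=Y$. Thus $Y\in\OO$.

The order of $Y$ is at least $3/2$ at the prime $\sqrt{-3}$, and it is positive at each $\pi_p$. Since $Y\in\OO$, it follows that $3\varpi$ divides $Y=\varpi T_D$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{formula} and \ref{main}]
Choose $\delta^{1/3}$ as in Proposition \ref{real}. By Proposition \ref{abs}, $3^{\sigma+2}S_D=(-1)^\sigma T_D^2$. By Proposition \ref{int}, $T_D/3$ lies in $\OO$. It is real for even $\sigma$ and purely imaginary for odd $\sigma$, so $T_D=3n$ or $T_D=3\sqrt{-3}\,n$ respectively, with $n\in\ZZ$. In both cases $9^{\lfloor\sigma/2\rfloor}S_D=n^2$.
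\end{proof}

\section{Division values of $\vartheta$}\label{sec:div}

It remains to prove the two properties of $u(k)$ used above.

\begin{Prop}\label{div}
Let $k\in\OO$ be prime to $\varpi$.
\begin{enumerate}
\item[(i)] The number $3^{1/4}u(k)$ is an algebraic unit.
\item[(ii)] If $\alpha\equiv1\bmod3$ has prime norm $\ell\nmid N$, then $u(k)^\ell\equiv u(\alpha k)$ modulo every prime $\PP$ of $\overline\QQ$ above $\alpha$.
\end{enumerate}
\end{Prop}

\subsection{A multiplication formula}
Let $E=\CC/\Lambda$, an elliptic curve with $j$-invariant $0$, and let $t\in E$ be the zero of $\vartheta$. We have $t\ne0$, and $\omega t=t$ by \eqref{sym}. So $t$ has order $3$. Let $x$ be the $x$-coordinate on any Weierstrass model of $E$ over $\overline\QQ$.

\begin{Lem}\label{mult}
Let $\alpha\equiv1\bmod3$ have odd norm $n$. For $k\in\OO$ we have $u(k)\ne0$ and
\begin{equation}\label{product}
\frac{u(\alpha k)}{u(k)^n}=\prod_{P}\frac{x(w_k-t)-x(P)}{x(t)-x(P)},
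\end{equation}
where $P$ runs over the $(n-1)/2$ classes modulo $\pm1$ of nonzero points of $E[\alpha]$.
\end{Lem}

\begin{proof}
The order of $w_k$ in $E$ divides $N$, so $w_k\ne t$ and $u(k)\neq0$. The left side of \eqref{product} is the value at $w_k$ of $R(w)=\vartheta(\alpha w)/\vartheta(w)^n$. By \eqref{quasi}, translation by $\mu\in\Lambda$ multiplies $R$ by $e(\Tr(\tau(n-\bar\alpha)\bar\mu))$. This factor is $1$ by \eqref{trace}, since $n\equiv\bar\alpha\bmod3$. So $R$ is an elliptic function with $R(0)=1$. As $\alpha t=t$, its divisor is $\sum_{P\in E[\alpha]}(t+P)-n(t)$. The right side of \eqref{product}, with $w$ in place of $w_k$, has the same divisor and the same value at $0$.
\end{proof}

\subsection{Reduction modulo a prime}
The curve $E$ has a model with good reduction at each prime $\PP$ of $\overline\QQ$. For $\PP\nmid3$ we take $y^2+y=x^3$, of discriminant $-27$. For $\PP\mid3$ we start from $y_0^2=x_0^3-1$, on which $\omega$ multiplies $x_0$ by a primitive cube root of unity, so that $x_0(t)=0$. The substitution $x_0=1+(\omega-1)x$ leads to the model $y^2=x(x-1)(x+\omega^2)$, of discriminant $16$. On this model $x(t)=1/(1-\omega)$.

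We use the standard properties of a model with good reduction \cite[Ch.~VII]{S1}. A point $P\neq0$ reduces to the origin if and only if $x(P)$ is not $\PP$-integral. If none of $P$, $Q$, $P\pm Q$ reduces to the origin, then $x(P)-x(Q)$ is a $\PP$-unit. The order of a torsion point that reduces to the origin is a power of the residue characteristic.

\begin{proof}[Proof of Proposition \ref{div}]
Write $w=w_k$. Consider first a prime $\PP\nmid3$ and any $\alpha$ as in Lemma \ref{mult}. The points $t$, $w-t$, $t\pm P$ and $w-t\pm P$ have order divisible by $3$, so none of them reduces to the origin. If $P$ does not reduce to the origin, its factor in \eqref{product} is thus a quotient of two $\PP$-units. If it does, then $1/x(P)\equiv0\bmod\PP$, and its factor is $\equiv1\bmod\PP$. Hence the product is a $\PP$-unit.

(i) Take $\alpha=1+6N$. Then $u(\alpha k)=u(k)$, so the product \eqref{product} equals $u(k)^{1-n}$. Hence $u(k)$ is algebraic, and it is a unit at every $\PP\nmid3$. Now let $\PP\mid3$, with valuation $v$ normalized by $v(3)=1$. The point $t$ reduces to the origin, as $v(x(t))=-1/2$. The points $w$ and $P$ are nonzero, and their orders are prime to each other and to $3$. So none of $P$, $w-t$, $w-t\pm P$ reduces to the origin. Each numerator in \eqref{product} is therefore a $\PP$-unit, and each denominator has valuation $-1/2$. This gives $(1-n)\,v(u(k))=(n-1)/4$, that is, $v(u(k))=-1/4$.

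(ii) Reduction preserves the degree of an endomorphism \cite[II.4.4]{S2}. So the reduction of $[\alpha]$ modulo $\PP$ has prime degree $\ell$. It multiplies the invariant differential by $\alpha\equiv0\bmod\PP$, so it is purely inseparable. Hence every point of $E[\alpha]$ reduces to the origin, and every factor in \eqref{product} is $\equiv1\bmod\PP$.
\end{proof}

\begin{small}
\begin{thebibliography}{RVZ2}

\bibitem[A]{A} T.~Asai, \emph{Elliptic Gauss sums and Hecke $L$-values at $s=1$}, arXiv:0707.3711.

\bibitem[BF]{BF} A.~Burungale and M.~Flach, \emph{The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication}, Camb. J. Math. 12 (2024); arXiv:2206.09874.

\bibitem[C]{C} J.~W.~S.~Cassels, \emph{Arithmetic on curves of genus 1. IV. Proof of the Hauptvermutung}, J. reine angew. Math. 211 (1962), 95--112.

\bibitem[CW]{CW} J.~Coates and A.~Wiles, \emph{On the conjecture of Birch and Swinnerton-Dyer}, Invent. Math. 39 (1977), 223--251.

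\bibitem[dS]{dS} E.~de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.

\bibitem[GYY]{GYY} X.~Guo, D.~Ye and H.~Yin, \emph{Central $L$ values of congruent number elliptic curves}, arXiv:2505.13133.

\bibitem[H]{H} E.~Hecke, \emph{Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik}, Abh. Math. Sem. Univ. Hamburg 5 (1927), 199--224.

\bibitem[IR]{IR} K.~Ireland and M.~Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

\bibitem[Ke]{Ke} Y.~Kezuka, \emph{Tamagawa number divisibility of central $L$-values of twists of the Fermat elliptic curve}, J. Th\'eor. Nombres Bordeaux 33 (2021); arXiv:2003.02772.

\bibitem[RV]{RV} F.~Rodriguez-Villegas, \emph{On the square root of special values of certain $L$-series}, Invent. Math. 106 (1991), 549--573.

\bibitem[RVZ1]{RVZ1} F.~Rodriguez-Villegas and D.~Zagier, \emph{Square roots of central values of Hecke $L$-series}, in: Advances in number theory (Kingston, 1991), Oxford Univ. Press, 1993, 81--99.

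\bibitem[RVZ2]{RVZ2} F.~Rodriguez-Villegas and D.~Zagier, \emph{Which primes are sums of two cubes?}, in: Number theory (Halifax, 1994), CMS Conf. Proc. 15, 1995, 295--306.

\bibitem[Ro]{Ro} E.~Rosu, \emph{Central values of $L$-functions of cubic twists}, Math. Ann. 378 (2020); arXiv:1711.03200.

\bibitem[S1]{S1} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem[S2]{S2} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem[St]{St} N.~M.~Stephens, \emph{The diophantine equation $X^3+Y^3=DZ^3$ and the conjectures of Birch and Swinnerton-Dyer}, J. reine angew. Math. 231 (1968), 121--162.

\bibitem[Y]{Y} T.~Yang, \emph{Theta functions and Hecke $L$-functions}, J. reine angew. Math. 485 (1997), 25--53.

\bibitem[ZK]{ZK} D.~Zagier and G.~Kramarz, \emph{Numerical investigations related to the $L$-series of certain elliptic curves}, J. Indian Math. Soc. 52 (1987), 51--69.

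\end{thebibliography}
\end{small}

\end{document}
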